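\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\w}{{\bf w}}
\newcommand{\1}{{\bf 1}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\Ch}{{\rm Ch}}

\begin{document}
\title{Graphs with Minimum Algebraic Connectivity:\\
The End Blocks and a Threshold Independent of the Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guiduli and Mohar (1996) conjectured that a graph of minimum degree $d$ with minimum algebraic connectivity is a chain of copies of $K_{d+1}-e$, except near its ends. For fixed $d$ and order $n\ge N_d$, Abdi and Ghorbani and, independently, Zhu proved this, together with its analogue for regular graphs. The two end portions were left undetermined. We determine all minimizers of minimum degree $d$ for $n\ge n_0$ and every $3\le d\le n/2-1$, where $n_0$ is an absolute constant. They are the connected spanning subgraphs of minimum degree $d$ of one explicit graph. For regular graphs of odd degree we show, also uniformly in $d$, that each end is a single block, and we find its exact order. We deduce a uniform formula for the minimum algebraic connectivity and the exact diameter of the minimizers.

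\vspace{4mm}
\noindent{\bf AMS Mathematics Subject Classification\,(2020):} 05C50, 05C35
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. The {\em algebraic connectivity} $\mu(G)$ is the second smallest eigenvalue of the Laplacian matrix $L(G)$. A connected graph in a given class is {\em $\mu$-minimal} if no connected graph of the same order in that class has smaller algebraic connectivity. Throughout, $d\ge3$, $D=d+1$, $\al=d-1$ and $L_d=K_D-e$. In an {\em $L_d$ chain}, successive disjoint copies of $L_d$ are linked by bridges at the ends of their missing edges, each end being used at most once. Our starting point is the following conjecture.

\begin{conjecture}[Guiduli and Mohar, see {\cite[p.~88]{GT}}]\label{conj}\rm
The block-tree of a $\mu$-minimal graph with minimum degree $d$ is a path, and away from its two ends the graph is an $L_d$ chain.
\end{conjecture}

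\subsection{Graphs minimizing algebraic connectivity}

Following work of Guiduli \cite{G}, Brand, Guiduli and Imrich \cite{BGI} determined the $\mu$-minimal cubic graphs. Guiduli \cite[Problem~5.2]{GT} asked for the minimizers in other degrees. Abdi and Ghorbani settled Conjecture~\ref{conj} for $d=3$ in \cite{AGmin} and formulated its regular analogue in \cite{AGdiam}. The best general result is the following.

\begin{theorem}[Abdi and Ghorbani \cite{AG1}, Zhu \cite{Zhu}]\label{thm:old}
For each $d\ge3$ there are $N_d$ and $B_d$ with the following property. Let $G$ have order $n\ge N_d$ and be $\mu$-minimal in the class $\delta\ge d$ or, for odd $d$, in the $d$-regular class. Then the block-tree of $G$ is a path, and $G$ is an $L_d$ chain outside two end portions with at most $B_d$ vertices in total.
\end{theorem}

Even regular degrees are treated in \cite{AG2,Zhu}, and Zhu also determined the quartic minimizers. Theorem~\ref{thm:old} does not identify the end portions, and its threshold depends on $d$. We address both points.

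\subsection{The main results}

We work in one of the two classes of Theorem~\ref{thm:old}, called the {\em minimum-degree class} and the {\em regular class}. In the latter, $d$ is odd and $n$ is even. Write
\[
n=mD+r,\qquad
\begin{cases}0\le r\le d&\text{in the minimum-degree class},\\
2\le r\le D&\text{in the regular class}.\end{cases}
\]
We always assume $m\ge2$, which says that the class contains a graph with a bridge. The {\em balanced pair} $(s_1^*,s_2^*)$ is $(\lfloor r/2\rfloor,\lceil r/2\rceil)$ in the minimum-degree class. In the regular class it is the pair of odd numbers with sum $r$ that differ by at most two.

A {\em cap of surplus $s$}, where $0\le s\le d$, is a graph of order $D+s$ with a root of degree at least $d-1$ and all other degrees at least $d$. In the regular class we require equality in all these bounds, so $s$ is odd. For rooted graphs $H_1,H_2$, let $\Ch(H_1,j,H_2)$ be obtained by joining the roots by bridges to the two ends of an $L_d$ chain with $j$ copies. If $j=0$, the roots are joined to each other.

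\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that the following holds in both classes, for all $n\ge n_0$ and all $d\ge3$ with $m\ge2$. Every $\mu$-minimal graph of order $n$ is $\Ch(H_1,m-2,H_2)$, where $H_1,H_2$ are $2$-connected caps of surpluses $s_1^*,s_2^*$.
\end{theorem}

There is only one regular cap of surplus one. Hence the regular minimizer is unique when $n\equiv2\pmod D$.

In the minimum-degree class we determine the caps for every $r$. For $s\ge2$, define an infinite bipartite graph $F_s$ with layers $V_0,V_1,\ldots$ of sizes
\[
1,\ s+1,\ s,\quad 1,\ s-1,\ s-1,\ 1,\quad 1,\ s-1,\ s-1,\ 1,\quad\ldots.
\]
Fix $v_0\in V_2$ and a surjection $V_1\to V_2$ under which $v_0$ has two preimages. Join consecutive layers completely, with two exceptions: no vertex of $V_1$ is joined to its image, and the only vertex of $V_2$ joined to $V_3$ is $v_0$. The vertex of $V_0$ is the root. It has degree $s+1$, and all other degrees are $s$.

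List the vertices layer by layer, and let $C_s$ be the complement of the graph induced by the first $D+s$ of them. Let $C_0=K_D$, and let $C_1$ be $K_{D+1}$ with two edges at the root deleted. Put
\[
G_{n,d}=\Ch\bigl(C_{\lfloor r/2\rfloor},\,m-2,\,C_{\lceil r/2\rceil}\bigr).
\]

\begin{theorem}\label{thm:exact}
Let $n\ge n_0$ and $3\le d\le n/2-1$. In either class $\delta=d$ or $\delta\ge d$, the $\mu$-minimal graphs of order $n$ are precisely the connected spanning subgraphs of $G_{n,d}$ with minimum degree $d$.
\end{theorem}

For $r=0$ the only such graph is the one predicted in \cite[p.~87]{GT}. For $D\le n<2D$, the minimum is Fiedler's bound $2D-n$ \cite{F}, attained by deleting a $K_{n-D,n-D}$ from $K_n$. The periodic part of $F_s$ is a chain of copies of $K_{s,s}-e$. Nikiforov \cite{N} used such chains as irregular graphs with large spectral radius.

\begin{corollary}\label{cor:value}
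Let $\theta_0\in(0,\pi/2]$ solve
\[
(m-1)\theta_0+2\arctan\Bigl(\bigl(1+\tfrac rD\bigr)\tan\tfrac{\theta_0}2\Bigr)=\pi .
\]
In both classes, the minimum algebraic connectivity $\mu$ satisfies
\[
\mu(D-\mu)^2=\bigl(1+O(d/n^3)\bigr)\,4(d-1)\sin^2(\theta_0/2),
\]
with an absolute implied constant.
\end{corollary}

For fixed $d$, this sharpens the formula $(d-1)\pi^2/n^2+O_d(n^{-3})$ of \cite{AG1} to
\[
\mu=\frac{\al\pi^2}{n^2}-\Bigl(\frac{D^2}{12}-\frac{2\al}D\Bigr)\frac{\al\pi^4}{n^4}+O_d(n^{-5}).
\]
The cubic case of this expansion is in \cite{Zhu}. Minimizers are known to have maximum diameter up to $O_d(1)$ \cite{AG1}. The exact statement has one exception.

\begin{corollary}\label{cor:diam}
Let $n\ge n_0$. In the minimum-degree class, every $\mu$-minimal graph has diameter $3m-3+\min\{r,2\}$, the maximum in the class. In the regular class with $d\ge5$, its diameter is $3m-1$. This is the maximum if $D\nmid n$, and one less than the maximum if $D\mid n$.
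\end{corollary}

We do not compute $n_0$, so finitely many pairs $(n,d)$ are not covered. We also do not determine the edges inside the regular caps of surplus at least three.

\subsection{Outline of the proofs}

From \cite{AG1} we take the cut inequalities for an ordered Fiedler vector, which also appear in \cite{Zhu}, and the facts in Lemma~\ref{lem:cited}. To each bridge we attach an angle, a discrete version of Pr\"ufer's angle \cite{P}. Every $L_d$ block increases it by the same amount, and the contributions of all parts of the graph add up to $\pi$. A minimizer must make these contributions as large as possible.

If no $n_0$ existed, there would be counterexamples with $n\to\infty$ and with $d$ either tending to infinity or constant. When $d\to\infty$, an extra vertex contributes more in a cap than elsewhere, and the contribution of a cap is nearly concave in its order. When $d$ is constant, an expansion of the angle leads to an extremal problem for rooted graphs, which we solve by induction. The caps themselves are found by applying a maximum principle to their complements.

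\subsection{Organization}

Section~\ref{sec:phase} introduces the angle, and Section~\ref{sec:caps} studies caps. Sections~\ref{sec:large} and~\ref{sec:fixed} treat growing and fixed degree. Section~\ref{sec:end} completes the proofs.

\section{Fiedler vectors and phases}\label{sec:phase}

In this section we recall the facts about ordered cuts and set up the comparison used throughout. We write $\E_H(\y)=\y^\top L(H)\y$. A scalar added to a matrix stands for that multiple of the identity.

\subsection{Ordered cuts}

Let $G$ be $\mu$-minimal, put $t=\mu(G)$, and let $\x$ be a unit Fiedler vector with $x_1\ge\cdots\ge x_n$. The cut at position $i$ separates $\{1,\ldots,i\}$ from the other vertices. Let $K_{ij}$ count the edges crossing both cuts $i$ and $j$, and put $q_i=K_{ii}$ and $q_0=q_n=0$. By \cite[Lemma~3.1]{AG1}, every ordering of a graph with $\delta\ge d$ satisfies
\begin{align}
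q_a+q_{a+j}&\ge j(D-j)&&(1\le j\le d),\label{eq:q}\\
K_{a+i,a+j}&\ge i(D-j)-q_a&&(1\le i\le j\le d),\label{eq:K}\\
K_{i-1,i}+K_{i,i+1}&\ge q_i-1.\label{eq:nb}
\end{align}
By reversal, \eqref{eq:K} also holds with $q_{a+D}$ in place of $q_a$.

A cut with $q_i=1$ is an {\em ordered bridge}. The ordered bridges divide $G$ into {\em gaps}, each of order at least $D$ by \eqref{eq:q}. A gap is {\em interior} if it lies between two ordered bridges. In the regular class $q_i\equiv i\pmod2$, so ordered bridges have odd positions.

\begin{lemma}[\cite{AG1}]\label{lem:cited}
{\rm(i)} Ties can be broken so that an ordered bridge at position $i$ joins the vertices $i$ and $i+1$. Every interior gap of order $D$ is $L_d$, with the bridges at the ends of its missing edge.

{\rm(ii)} If $d$ is fixed and $n$ is large, then $G=\Ch(H_1,j,H_2)$, where $H_1,H_2$ are initial and final segments of the ordering with $O_d(1)$ vertices.
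\end{lemma}

Part (i) is Lemmas~5.1, 5.2 and~5.10 of \cite{AG1}, which need no assumption on $n$. Part (ii) is Theorem~5.14 there, in the form in which it is proved.

Summing the eigen-equations gives the {\em current} across a cut:
\begin{equation}\label{eq:I}
I_i:=t\sum_{j\le i}x_j=\sum_jK_{ij}(x_j-x_{j+1})\ge q_i(x_i-x_{i+1}).
\end{equation}
The sequence $I_i$ is concave, vanishes at $0$ and $n$, and is positive in between. Hence
\begin{equation}\label{eq:conc}
I_j\le(1+|i-j|/D)\,I_i\qquad(D\le i\le n-D).
\end{equation}

We need connected pieces that can be joined by bridges within the class. In the minimum-degree class, cliques of order at least $D$ will do. In the regular class, take a $d$-regular Hamiltonian circulant of any even order $h\ge D$. Deleting an edge of the Hamiltonian cycle gives an interior piece of order $h$. Deleting $\al/2$ disjoint edges of the cycle and joining their ends to a new root gives an end piece of order $h+1$.

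In particular, the class contains a chain with caps of surpluses $s_1^*,s_2^*$. If one of its bridges has $i$ vertices on one side, a vector constant on both sides gives
\begin{equation}\label{eq:t}
t\le\frac1i+\frac1{n-i}.
\end{equation}
Thus $t\le2/D\le1/2$, and $t=O(1/n)$ uniformly in $d$.

\subsection{The phase of a bridge}

For a parameter $0<t\le2/D$, put
\[
\nu=D-t,\qquad\gamma=\frac1{\nu-2},\qquad\sigma=1+2\gamma,\qquad M=\frac{\nu(\nu-2)}\al .
\]
Define $\theta\in(0,\pi)$, $T$ and $Z$ by
\begin{equation}\label{eq:theta}
4\sin^2\frac\theta2=tM\sigma=\frac{t(D-t)^2}\al,\qquad T=\tan\frac\theta2,\qquad Z=\frac\sigma{2T}.
\end{equation}
Suppose that the left and right ends of a bridge have values $p>p'$, and put $I=p-p'$. Its {\em phase} $\phi\in(0,\pi)$ is given by $\cot\phi=(p+p')/(2ZI)$. The numbers $X_+=p'-\gamma I$ and $X_-=p+\gamma I$ satisfy
\[
\frac{X_\pm}I=Z\cot\phi\mp\frac\sigma2=\frac{\sigma\cos(\phi\pm\theta/2)}{2\sin(\theta/2)\sin\phi}.
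\]
Therefore
\begin{equation}\label{eq:node}
\tan\Bigl(\phi\pm\frac\theta2\Bigr)=T\Bigl(\frac{2I}{tMX_\pm}\pm1\Bigr).
\end{equation}
The angle $\phi\pm\theta/2$ lies in $(-\pi/2,\pi/2)$ if $X_\pm>0$, equals $\pi/2$ if $X_\pm=0$, and lies in $(\pi/2,3\pi/2)$ otherwise.

Consider the eigen-equations with eigenvalue $t$ on an $L_d$ block with incoming current $I$ and outgoing current $I'$. The middle vertices have a common value $y$. If the two other vertices have values $y_1,y_2$, the equations read
\[
(\al-t)y_1-I=\al y=(\al-t)y_2+I',\qquad y_1+y_2=(2-t)y .
\]
So $X=\al\gamma y$ is both $X_+$ for the incoming bridge and $X_-$ for the outgoing one, and $I'=I+tMX=I\sin(\phi+\theta)/\sin\phi$. By \eqref{eq:node}, {\em an $L_d$ block increases the phase by exactly $\theta$}.

For a graph $H$ with root $\rho$ and $\mu(H)>t$, define $\phi_H\in(0,\pi)$ by
\[
z_H=-\bigl((L(H)-t)^{-1}\bigr)_{\rho\rho},\qquad\cot\phi_H=(z_H-\tfrac12)/Z .
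\]
If $H$ is the left side of an ordered bridge of $G$, then $x_\rho=z_HI$, so the bridge has phase $\phi_H$. If $H$ is its right side, the phase is $\pi-\phi_H$.

\begin{lemma}\label{lem:compare}
Let $t=\mu(G)$. Suppose that $G'=\Ch(H_1,j,H_2)$ has order $n$ and belongs to the class, and that $\mu(H_1),\mu(H_2)>t$. Then
\[
\phi_{H_1}+\phi_{H_2}+j\theta\le\pi .
\]
If equality holds, then $G'$ is $\mu$-minimal.
\end{lemma}

\begin{proof}
The left side is a continuous function of the parameter on $(0,t]$ and tends to zero with it. Suppose it equals $\pi$ at $t'$. Solve the eigen-equations for $t'$ on $H_1$ with outgoing current one, and continue the solution through the $L_d$ blocks. The currents stay positive, and the last bridge has phase $\pi-\phi_{H_2}$. Hence the solution extends over $H_2$, and $t'$ is an eigenvalue of $G'$. Thus $t\le\mu(G')\le t'\le t$. Both assertions follow.
\end{proof}

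\section{The end blocks}\label{sec:caps}

We express the phase of a cap through its complement, and then find the caps of largest phase.

\subsection{The phase of a cap}

Let $H$ be a cap of surplus $s$ with root $\rho$. Let $F$ be its complement and $S=N_F(\rho)$. Then $|S|\le s+1$, and all other degrees in $F$ are at most $s$. For $0\le t\le2/D$, put $u=\nu+s$ and
\[
g=\bigl((u-L(F))^{-1}\bigr)_{\rho\rho},\qquad\e_H=g-\gamma\,\frac{u-1}u .
\]
For $t>0$, also put
\[
f(s)=\frac\theta2+\arctan\Bigl(\bigl(1+\tfrac{2s}\nu\bigr)T\Bigr).
\]

\begin{lemma}\label{lem:cap}
We have $\mu(H)>t$ and, for $t>0$,
\begin{equation}\label{eq:capphase}
\cot\phi_H=\cot f(s)-\e_H/Z .
\end{equation}
If $s=0$, then $\e_H=-\gamma/\nu$. If $s\ge1$, then
\begin{equation}\label{eq:eps}
\e_H\le\frac{\gamma(s^2-1)}{u\bigl((\nu-1)(\nu-s)-1\bigr)},
\end{equation}
and $\e_H\ge0$ when the root has degree $d-1$.
\end{lemma}

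\begin{proof}
If $s=0$, then $F$ has no edges and $g=1/\nu$. Let $s\ge1$, and let $N$ be $L(F)$ with the row and column of $\rho$ deleted. Its eigenvalues are at most $2s<u$. The vector $\w=(u-N)^{-1}\1_S$ satisfies
\begin{equation}\label{eq:w}
(u-\deg_Fv)\,w_v+\sum_{v'\in N_F(v)\setminus\{\rho\}}w_{v'}=\1_S(v),
\end{equation}
where $u-\deg_Fv\ge\nu$. The Schur complement of $u-N$ in $u-L(F)$ is $u-|S|-\beta$, with
\begin{equation}\label{eq:beta}
\beta=\1_S^\top\w=\max_\y\bigl(2\,\1_S^\top\y-\y^\top(u-N)\y\bigr).
\end{equation}
Put $A=\max\{0,\max\w\}$ and $B=\max\{0,-\min\w\}$. At extreme entries, \eqref{eq:w} gives $\nu B\le sA$ and $\nu A\le\max\{1+(s-1)B,\,sB\}$. Since $s<\nu$, it follows that
\begin{equation}\label{eq:A}
A\le A_0:=\frac\nu{\nu^2-s(s-1)}.
\end{equation}
The Schur complement is therefore at least
\[
\nu-1-(s+1)A_0=\frac{u\bigl((\nu-1)(\nu-s)-1\bigr)}{\nu^2-s(s-1)}>0 .
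\]
So $u-L(F)$ is positive definite and $g=1/(u-|S|-\beta)$. The last display rearranges to \eqref{eq:eps}. If $|S|=s+1$, deleting all edges not at $\rho$ cannot increase $g$, and the remaining star has $g=\gamma(u-1)/u$.

Finally, $L(H)-t$ and $u-L(F)$ agree on $\1^\perp$. Hence $\mu(H)>t$ and
\begin{equation}\label{eq:z}
z_H=\frac1{tu}-g=\frac1{tM(1+s/\nu)}-\gamma-\e_H .
\end{equation}
Now \eqref{eq:capphase} follows from \eqref{eq:node}.
\end{proof}

\subsection{The optimal caps}

By \eqref{eq:capphase}, the phase of a cap of given surplus is strictly increasing in $g$.

\begin{lemma}\label{lem:opt}
There is an absolute constant $t_0>0$ such that the following holds for $t\le t_0$ and $1\le s\le D/2$. Among the caps of surplus $s$ in the minimum-degree class, $C_s$ maximizes $g$, and every maximizer is a rooted spanning subgraph of $C_s$. Moreover, $C_s$ attains \eqref{eq:eps} up to $O(d^{-4})$.
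\end{lemma}

\begin{proof}
We keep the notation above, and all adjacencies refer to $F$. Since $\nu\ge2s-t_0$, the number $\omega=s/\nu$ is at most $1/2+t_0$, and $sA_0<1$. So $0\le\beta<1$ if $|S|\le s$, and a maximizer has $|S|$ as large as possible. Also $\w>0$ on $S$, by \eqref{eq:w}. If $s=1$, the vertices of $S$ have no further neighbours and all assertions follow. Let $s\ge2$.

\emph{Step 1: the first three layers.}
Let $C\ge0$ be the largest positive part of an entry of $\w$ outside $S$. A neighbour of a vertex outside $S$ has at most $s-1$ neighbours in $S$. Two applications of \eqref{eq:w} give $\nu^2C\le s((s-1)A_0+C)$, so
\[
C\le C':=\frac{s(s-1)}{\nu^2-s}A_0 .
\]
For $v\notin S\cup\{\rho\}$, let $c_v$ be its number of neighbours in $S$, and put $l=s^2-1-\sum c_v\ge0$. By \eqref{eq:w},
\[
\nu\beta\le s+1-\sum c_vw_v,\qquad-\nu w_v\le c_vA_0+(s-c_v)C' .
\]
Consequently
\begin{equation}\label{eq:defect}
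\beta\le(s+1)A_0-\nu^{-2}\Bigl((A_0-C')\sum c_v(s-c_v)+slA_0\Bigr).
\end{equation}

Suppose $(s,D)\ne(2,4)$. Then $D\ge s+3$, so the complement of $C_s$ contains $V_3$. In \eqref{eq:beta}, optimize over vectors constant on $V_1$, constant on $V_2$ and zero elsewhere. This gives
\[
\beta(C_s)\ge\frac{s+1}{A_0^{-1}+(s-1)/(s\nu)}\ge(s+1)A_0-\frac{(s^2-1)A_0^2}{s\nu}.
\]
The last term is $O(d^{-2})$, which proves the final assertion of the lemma. We also have
\[
\frac{s+1}s\,\nu A_0<2\Bigl(1-\frac{C'}{A_0}\Bigr).
\]
Indeed, the left side decreases and the right side increases with $\nu$. At $\nu=2s$ they are $4(s+1)/(3s+1)$ and $6s/(4s-1)$, which differ by at least $2/55$ for $s\ge3$. At $s=2$, $\nu=5$ they are $75/46$ and $84/46$. So the inequality holds for small $t_0$.

By \eqref{eq:defect}, a maximizer thus has $\sum c_v(s-c_v)+sl<2(s-1)$. Each $v$ with $0<c_v<s$ contributes at least $s-1$ to this sum. As $\sum c_v\equiv-1-l\pmod s$, we get $l=0$, and the nonzero $c_v$ are $s,\ldots,s,s-1$. There are $s$ of them, and each vertex of $S$ misses exactly one of the corresponding vertices. This is the graph $F_s[V_0\cup V_1\cup V_2]$.

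If $(s,D)=(2,4)$, only two vertices lie outside $S\cup\{\rho\}$, and $l=0$ gives the same graph. At $t=0$ it has $\beta=111/133$, whereas $l\ge1$ gives $\beta\le23/28<111/133$ by \eqref{eq:defect}.

\emph{Step 2: continuing through one edge.}
Suppose that we have found a connected bipartite subgraph containing the root, in which one vertex $v$ has room for one more edge and all other vertices have their largest permitted degree. Let $Y\ne\varnothing$ be the set of remaining vertices. Join $v$ to $z\in Y$ and eliminate $Y$. This lowers the diagonal entry of $u-L$ at $v$ by $1/(1-g_z)$, where
\[
g_z=\bigl((u-L(F[Y]))^{-1}\bigr)_{zz}\in(0,1).
\]
For a connected bipartite graph, changing signs on one side makes $u-L$ irreducible and positive definite with nonpositive off-diagonal entries. So its inverse has no zero entry, and the root entry increases strictly with the amount subtracted at $v$. Hence a maximizer has such an edge $vz$, and $F[Y]$ maximizes $g_z$ subject to $\deg z\le a:=s-1$ and all other degrees being at most $s$.

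\emph{Step 3: the periodic part.}
Let $F'$ be induced by the first $|Y|$ vertices of $V_3\cup V_4\cup\cdots$. We show by induction on $|Y|$ that $F'$ solves the last problem and that every solution contains it. We now use $S,\w,\beta,A,B,C$ for $F[Y]$ with root $z$. As before, $|S|=\min\{a,|Y|-1\}$.

Let $|Y|\le2a+1$. Making $Y\setminus\{z\}$ a clique cannot decrease \eqref{eq:beta}. For that graph, $\w$ is constant on $S$ and equal to a different constant on $Y\setminus(S\cup\{z\})$. By \eqref{eq:beta}, a subgraph with the same $S$ attains the same value precisely when it contains all edges between these two sets. This is the claim.

Let $|Y|\ge2a+2$. Let $R$ consist of $a$ vertices outside $S\cup\{z\}$ with the smallest entries, and put $\Sigma=\sum_{v\in R}\max\{0,-w_v\}$. From \eqref{eq:w},
\[
B\le\omega A,\qquad C\le\omega^2A,\qquad\nu A\le1+\Sigma,\qquad\nu C\le\Sigma+\omega A .
\]
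Put $\tau=a^2/(\nu-a/(\nu+1))$. In $F'$, let $A^*$ and $C^*$ be the entries on $V_4$ and $V_6$, and let $-\Sigma^*$ be the sum over $V_5$. Then $\nu A^*=1+\Sigma^*$, $\nu\Sigma^*=a^2A^*+aC^*$ and $C^*\ge\Sigma^*/(\nu+1)$. Hence $\beta(F')=aA^*\ge a/(\nu-\tau)$. Since $\beta\le aA$, a graph with $\Sigma<\tau A$ is not a maximizer.

If some edge between $S$ and $R$ is missing, summing \eqref{eq:w} over $R$ gives
\[
\nu\Sigma\le a^2A+aC-(A-C)\le a^2A+\frac{a\Sigma}{\nu+1}-(1-2\omega^2-\omega^3)A .
\]
Thus $\Sigma<\tau A$. So in a maximizer $S$ is completely joined to $R$. The entries then equal $A$ on $S$, are negative on $R$, and are at least $-\omega C$ elsewhere. If $R$ has no common neighbour outside $S$, then
\[
\nu C\le(a-1)B+2\omega C,\qquad\nu B\le aA+C .
\]
As $(a-1)/(\nu-2\omega)<a/(\nu+1)$, we again obtain $\Sigma\le aB<\tau A$. Hence a maximizer contains $F_s[V_3\cup\cdots\cup V_6]$. Step 2 and induction finish the proof.
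\end{proof}

\section{The structure for growing degree}\label{sec:large}

In this section $G$ runs through a sequence of $\mu$-minimal graphs with $d\to\infty$ and arbitrary $m\ge2$. Implied constants and the constants $c>0$ are absolute. By \eqref{eq:t} and \eqref{eq:theta},
\[
T\le1+o(1),\qquad t\asymp\theta^2/d,\qquad1/Z=(2+o(1))T\asymp\theta .
\]
Among at most $D$ consecutive positions, let $i_0$ have the smallest cut. By \eqref{eq:q}, $q_i\ge|i-i_0|(D-|i-i_0|)/2$. Summing over these positions gives
\begin{equation}\label{eq:log}
\sum_{i:\ q_i\ge d/2}\frac1{q_i}=O\Bigl(\frac{\log d}d\Bigr).
\end{equation}

\subsection{Excluding long gaps}

We first show that a gap with room for a bridge can be improved.

\begin{lemma}\label{lem:long}
For large $d$, every gap has order less than $2D$.
\end{lemma}

\begin{proof}
Suppose a gap $H$ has vertices $a+1,\ldots,a+h$, with $h\ge2D$. Call a set $P$ of positions in $[a+D,a+h-D]$ {\em feasible} if they are at least $D$ apart and, in the regular class, odd. Since $m\ge2$, a nonempty feasible set exists. Choose $P$ to maximize $W=\sum_{i\in P}I_i^2$.

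Replace $H$ by pieces joined by bridges at the positions in $P$, obtaining $G'$ in the class. Let $\y$ be constant on each new piece, and let $\y-\x$ be constant on each side of $H$. Choose the constants so that $\y$ drops by $I_i$ at each $i\in P$ and at each bridge $i$ bounding $H$. Then
\[
\E_{G'}(\y)=\x^\top L(G)\y=t-\E_H(\x)+W=:E' .
\]
The centered norm of $\y$ is at least $\x^\top\y=E'/t$, so $\mu(G')\le t^2/E'$. Minimality gives $W\le\E_H(\x)$.

On the other hand, \eqref{eq:I} gives $\E_H(\x)\le\sum_{a<i<a+h}I_i^2/q_i$. Let $P_0$ be the set of these $i$ with $q_i<d/2$. Every position in the gap is within $2D+1$ of $P$. By \eqref{eq:conc} and \eqref{eq:log}, the positions outside $P_0$ contribute $o(W)$. Hence
\begin{equation}\label{eq:half}
W\le\E_H(\x)\le\frac12\sum_{i\in P_0}I_i^2+o(W).
\end{equation}
By \eqref{eq:q}, $P_0$ is feasible except possibly for parity. In the minimum-degree class this contradicts \eqref{eq:half}.

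In the regular class, move all even elements of $P_0$ up by one, or all down by one. Currents change by a factor $1+o(1)$, and one of the two sets is feasible unless both $D$ and $n-D$ lie in $P_0$. Suppose they do. If $|P_0|\ge3$, first delete the one with smaller current. By concavity this loses at most a third of the sum. If $|P_0|=2$ and $n>3D$, move both inwards. In all these cases $\sum_{P_0}I_i^2\le(3/2+o(1))W$, contrary to \eqref{eq:half}.

There remains the case $H=G$, $n=3D$, $P_0=\{D,2D\}$. By \eqref{eq:half} and Cauchy--Schwarz,
\[
t\le(\tfrac12+o(1))(I_D^2+I_{2D}^2)\le(\tfrac12+o(1))t^2D .
\]
So $tD\ge2-o(1)$. But \eqref{eq:t} with $i=3D/2+O(1)$ gives $tD\le4/3+o(1)$.
\end{proof}

\subsection{The contribution of an interior gap}

We compare an extra vertex in an interior gap with one in a cap. Put $\lambda=f'(r/2)$. Direct differentiation gives $\lambda\le f'(0)=(\sin\theta)/\nu$, and
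\begin{equation}\label{eq:f}
\theta-\lambda D\ge c\theta^3,\qquad-f''(s)\asymp\theta^3/d^2\quad(0\le s\le D).
\end{equation}

\begin{lemma}\label{lem:interior}
An interior gap of order $D+s$, $1\le s\le d$, increases the phase by at most $\theta+\lambda s-c\theta^3/d$.
\end{lemma}

\begin{proof}
Let the gap $H$ have order $h=D+s$, first and last vertices $v,v'$, and mean value $X$. Let its two bridges have currents $I,I'$ and phases $\phi,\phi'$. Replacing $\x$ by $-\x$ if necessary, assume $X\ge0$. We have $I'\asymp I$ by \eqref{eq:conc}, and
\[
(L(H)-t)\x_H=Ie_v-I'e_{v'},\qquad I'-I=thX .
\]
We claim that, with $\eta=s(\log d)/d^2$,
\[
x_v-X=(\gamma+O(\eta))I,\qquad X-x_{v'}=(\gamma+O(\eta))I' .
\]
The complement of $H$ has maximum degree at most $s+1$, so the eigenvalues of $L(H)$ on $\1^\perp$ lie in $[D-s-2,D+s]$. If $s\le D/2$, the inverse of $L(H)-t$ on $\1^\perp$ is therefore $\gamma+O(s/d^2)$ in operator norm, and the claim follows. If $s>D/2$, use that all cuts inside $H$ have size at least $d-1$ by \eqref{eq:q}. Then $x_v-x_{v'}=O(\eta I)$ by \eqref{eq:I} and \eqref{eq:log}, and also $\gamma=O(\eta)$.

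Define $\psi,\psi'\in(0,\pi/2]$ by
\[
\tan\psi=T\Bigl(\frac{2I}{tMX}+1\Bigr),\qquad\tan\psi'=T\Bigl(\frac{2I'}{tMX}-1\Bigr)=\tan\psi+2T\Bigl(\frac hM-1\Bigr),
\]
with $\psi=\psi'=\pi/2$ if $X=0$. At least $D$ vertices precede $H$, so $I\ge tDX\ge tMX$. Thus $\tan\psi\ge3T$, and $\theta=O(\sin\psi)$. Also $h/M-1=(1+O(t))s/\nu$, whence
\[
0\le\psi'-\psi\le(1+O(t))\frac{2Ts}\nu\cos^2\psi .
\]
By the claim and \eqref{eq:node}, $\cot\phi$ and $\cot\phi'$ differ by $O(\eta\theta)$ from $\cot(\psi-\theta/2)$ and $\cot(\psi'+\theta/2)$. The corresponding angles differ by $O(\eta\theta\sin^2\psi)$. Therefore
\[
\phi'-\phi\le\theta+\frac{2Ts}\nu\bigl(1-(1-o(1))\sin^2\psi\bigr).
\]
Finally, $\lambda=(2T/\nu)(1-\sin^2\psi_0)$, where $\tan\psi_0=(1+r/\nu)T\le(2+o(1))T$. As $T\le1+o(1)$,
\[
\frac{\sin^2\psi_0}{\sin^2\psi}\le\frac{4(1+9T^2)}{9(1+4T^2)}+o(1)\le\frac89+o(1).
\]
The assertion follows.
\end{proof}

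\subsection{Balancing the two caps}

\begin{theorem}\label{thm:large}
For all sufficiently large $d$ and all $m\ge2$, we have $G=\Ch(H_1,m-2,H_2)$ for caps whose surpluses form the balanced pair.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:long}, $G$ has $k\ge2$ gaps, and the two end gaps are caps $H_1,H_2$. Let their surpluses be $s_1\le s_2$. We have $k\le m$, using $s_1,s_2\ge1$ in the regular class. Let $k'$ interior gaps have order greater than $D$. By Lemma~\ref{lem:cap},
\[
\phi_{H_i}\le f(s_i)+O\Bigl(\frac{\theta^3}{d(D-s_i)}\Bigr).
\]
The phases $\phi_{H_1},\phi_{H_2}$ and the increases over the interior gaps add up to $\pi$. The orders of the gaps exceed $D$ by $(m-k)D+r$ in total. Hence Lemma~\ref{lem:interior} and \eqref{eq:f} give
\begin{align*}
\pi\le{}&2f(r/2)+(m-2)\theta+O\Bigl(\sum_i\frac{\theta^3}{d(D-s_i)}\Bigr)\\
&-\frac{c\theta^3}{d^2}\Bigl((m-k)d^2+k'd+\sum_i(s_i-r/2)^2\Bigr).
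\end{align*}
Let $H_i^*=C_{s_i^*}$ in the minimum-degree class, and let $H_i^*$ be any cap of surplus $s_i^*$ in the regular class. Lemmas~\ref{lem:compare} and~\ref{lem:cap} give
\begin{equation}\label{eq:model}
\pi\ge\phi_{H_1^*}+\phi_{H_2^*}+(m-2)\theta\ge2f(r/2)+(m-2)\theta-O(\theta^3/d^2).
\end{equation}
Thus
\[
(m-k)d^2+k'd+\sum_i(s_i-r/2)^2=O\Bigl(\sum_i\frac d{D-s_i}\Bigr).
\]
The right side is $O(d)$, so $s_i\le3D/4$. It is then $O(1)$. Hence $k=m$, $k'=0$, and $s_{1,2}=r/2\mp\kappa$ with $\kappa=O(1)$.

Write $s_{1,2}^*=r/2\mp\kappa_0$, and suppose $\kappa>\kappa_0$. Then $r\ge2$, so $s_i^*\ge1$. For each of the four caps, \eqref{eq:capphase} gives
\[
\phi_H=f(s)+\bigl(\e_H+o(D^{-2})\bigr)\sin^2f(r/2)/Z .
\]
With $y=1+r/D\in[1,2]$, we compute
\[
\frac{D^2Z\,|f''(r/2)|}{\sin^2f(r/2)}=\frac{4y}{(1+y)^2}\cdot\frac{1+T^2}{1+y^2T^2}+o(1)\ge\frac{16}{45}-o(1).
\]
Since $\phi_{H_1}+\phi_{H_2}=\pi-(m-2)\theta$, the first inequality in \eqref{eq:model} yields
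\[
\frac{16}{45}(\kappa^2-\kappa_0^2)\le D^2\bigl(\e_{H_1}+\e_{H_2}-\e_{H_1^*}-\e_{H_2^*}\bigr)+o(1).
\]
Put $\xi=r/(2D)\le1/2$. For $s=r/2+O(1)$, the bound \eqref{eq:eps} equals $D^{-2}(\xi^2/(1-\xi^2)+o(1))$. In the minimum-degree class the right side above is therefore at most $o(1)$, by Lemma~\ref{lem:opt}, while $\kappa^2-\kappa_0^2\ge1$. In the regular class it is at most $2/3+o(1)$, while $\kappa^2-\kappa_0^2\ge4$. Both cases are impossible.
\end{proof}

\section{The structure for fixed degree}\label{sec:fixed}

Now fix $d\ge3$ and let $n\to\infty$. Write $G=\Ch(H_1,j,H_2)$ as in Lemma~\ref{lem:cited}(ii). We reduce the choice of $H_1,H_2$ to a problem that does not involve $t$.

\subsection{The loss of an end subgraph}

Let $H$ be a connected graph of order $b$ with root $\rho$. In this section $\w$ is the solution of $L(H)\w=\1-be_\rho$ with $w_\rho=0$, and $U(H)=\E_H(\w)=\1^\top\w$. The number $b^2+U(H)$ is the quantity $T_H(0)$ of \cite{AG1}. The polynomial
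\[
Q(b)=\frac{b^3}{3\al}-\frac{b^2}2+\Bigl(\frac{D^2}6-2+\frac2D\Bigr)\frac b\al
\]
satisfies
\begin{equation}\label{eq:Q}
Q(a+D)-Q(a)=a^2+\frac{(a+1)^2+(a+d)^2}\al .
\end{equation}
The right side is the increase in $U$ when a bridge and an $L_d$ block are appended to a rooted graph of order $a$. So this operation preserves the {\em loss}
\[
\ell(H)=\al\bigl(Q(b)-U(H)\bigr).
\]

As $t\to0$, we have $z_H=1/(tb)-U(H)/b^2+O(t)$ and $(Zt)^2=t/\al+O(t^2)$. Expanding the arctangent gives
\[
\phi_H=Zt\Bigl(b+t\Bigl(U(H)+\frac{b^2}2-\frac{b^3}{3\al}\Bigr)\Bigr)+O(t^{5/2}).
\]
The graph $L_d$, rooted at an end of its missing edge, has phase $\theta$ and loss zero. Therefore
\[
\phi_H=\frac bD\theta-\frac{Zt^2}\al\bigl(\ell(H)+O(t)\bigr).
\]
There are only finitely many possibilities for $H_1,H_2$, and $\phi_{H_1}+\phi_{H_2}+j\theta=\pi$. By Lemma~\ref{lem:compare}, for large $n$,
\begin{equation}\label{eq:minloss}
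\ell(H_1)+\ell(H_2)\le\ell(H_1')+\ell(H_2')
\end{equation}
for all caps $H_1',H_2'$ in the class whose surpluses have sum congruent to $n$ modulo $D$.

On $H_1$, the vector $\x$ is a positive multiple of $\1+t\w+O(t^2)$. So for large $n$, $\w$ is nonincreasing in the Fiedler ordering. Put $\Delta_i=w_i-w_{i+1}\ge0$. Then $U=\sum_ii\Delta_i$ and $\sum_jK_{ij}\Delta_j=i$. Consequently, for nonnegative weights $y_i$ and a set $\mathcal J$ of positions,
\begin{equation}\label{eq:dual}
\sum_iK_{ij}y_i\ge j\quad(j\in\mathcal J)\qquad\Longrightarrow\qquad\sum_{j\in\mathcal J}j\Delta_j\le\sum_iiy_i .
\end{equation}
By \eqref{eq:K}, the hypothesis holds in the following two situations:
\begin{itemize}
\item[(a)] $\mathcal J=\{1,\ldots,d\}$ and $y_d=1$;
\item[(b)] $\mathcal J=\{a+1,\ldots,a+d\}$, where $q_a=1$ or $q_{a+D}=1$, with $y_{a+1}=(a+1)/\al$ and $y_{a+d}=(a+d)/\al$.
\end{itemize}

\subsection{The loss of a cap}

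Let $\ell_s$ be the least loss of a cap of surplus $s$ in the class. In both classes put $\ell_0=\ell(K_D)=D$. Define
\[
p(s)=\al Q(D+s)-(D+s)(d+s)+\al,\qquad e_s=p(s)-\ell_s,
\]
and put $\chi(0)=0$ and $\chi(s)=(s^2-1)/(d(D-s)-1)$ for $1\le s\le d$.

\begin{lemma}\label{lem:es}
We have $e_0=-D$, $e_d\le2d^2$, and $0\le e_s\le(D+s)\chi(s)$ for $s\ge1$. The numbers $\ell_s$ are strictly increasing in $s$.
\end{lemma}

\begin{proof}
By \eqref{eq:z}, a cap of order $b$ has $U=b^2g-1$, with $g$ taken at $t=0$. Its loss is therefore $p(s)-\al b^2\e_H$, and Lemma~\ref{lem:cap} gives the first and third statements. For $s=d$, order the cap by $\w$, with the root last and followed by a bridge. Use (a), and (b) with $a=d$. This gives $U\le d+(D^2+4d^2)/\al$, that is, $e_d\le2d^2$. In the minimum-degree class, equality holds for the sequential join $K_d+K_1+K_{d-1}+K_1$.

Next, $p(0)=0$ and
\[
p(s)-p(s-1)=(D+s)(s-1)+D+\frac{(D-4)(D+1)}6+\frac2D .
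\]
We have $e_s\le(D+s)(s-1)$ for $1\le s<d$, and $e_d\le(D+d)(d-1)+D$. Thus $p(s-1)<\ell_s\le p(s)$ for $s\ge1$. Also $\ell_1=p(1)>D$.
\end{proof}

\subsection{End subgraphs of least loss}

We show that no end subgraph does better than a cap followed by $L_d$ blocks.

\begin{lemma}\label{lem:loss}
Let $H$ be an initial segment of $H_1$ ending at an ordered bridge, and let $s'$ be the residue of its order modulo $D$. Then $\ell(H)\ge\ell_{s'}$, with equality only if $H$ is a cap followed by $L_d$ blocks.
\end{lemma}

\begin{proof}
We use induction on the number of gaps. Let the last gap have order $h$ and be preceded by $a$ vertices. Let $s_0$ and $s$ be the residues of $a$ and $h$ modulo $D$. There is nothing to prove if $H$ is a cap or if the last gap is an interior $L_d$. In the other cases we obtain $\ell(H)\ge\ell_{s_0}+\Lambda$ for an explicit $\Lambda$. By Lemma~\ref{lem:es}, it is enough to show
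\begin{equation}\label{eq:goal}
\Lambda>\begin{cases}p(s_0+s)-p(s_0)+e_{s_0}&\text{if }s\ge1\text{ and }s_0+s\le d,\\0&\text{otherwise}.\end{cases}
\end{equation}
Note that the first bound is positive.

\emph{Case 1: $a>0$ and $D<h<2D-1$.}
Shift $\w$ to have mean zero on the gap, and let $P$ and $-P'$ be its first and last values there, so $P,P'\ge0$. The quadratic form on the gap is
\[
E=aP+(a+h)P'=h\|\w\|^2-\E_F(\w),
\]
where $F$ is the complement of the gap. In $F$, the two attachment vertices have degree at most $s+1$, and the others have degree at most $s$.

Put $k=D-s+1$. For a vertex of value $w$ adjacent in $F$ to one or both attachment vertices, use the following bounds, and the analogue of the first for $P'$:
\begin{align*}
(P-w)^2&\le(1+1/k)P^2+(1+k)w^2,\\
(P-w)^2+(P'+w)^2&\le(1+1/k)(P^2+P'^2)+(2+k)w^2 .
\end{align*}
On every other edge use $(w-w')^2\le2w^2+2w'^2$. Each vertex other than the attachments receives a coefficient at most $2s-1+k=h$. Hence $E\ge(\al-s/k)(P^2+P'^2)$. Since $k\ge3$ and $s\le\al$, Cauchy--Schwarz gives
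\[
\al E\le\Bigl(1+\frac s{2\al}\Bigr)\bigl(a^2+(a+h)^2\bigr).
\]
The gap and its incoming bridge add $a^2+E$ to $U$. By \eqref{eq:Q}, we may take
\[
\Lambda=\al\bigl(Q(a+s)-Q(a)\bigr)+ds(2a+s)-2d-\frac s{2\al}\bigl(a^2+(a+h)^2\bigr).
\]
Its derivative in $a$ is $s(2a+h)(1-1/\al)>0$. So it suffices to prove the first line of \eqref{eq:goal} at $a=D+s_0$; the second then follows from the case $a=D$. With $y=2a+s$, the required inequality is
\[
R:=s\Bigl(Dy-1-\frac{a^2+(a+h)^2}{2\al}\Bigr)-2d>e_{s_0}.
\]
As $2D\le y\le5D$ and $h\le2D$, we have $a^2+(a+h)^2=((y+D)^2+h^2)/2\le4Dy$. Also $e_{s_0}\le a\chi(d-1)<a\al/2$. For $d\ge4$ this gives
\[
R-e_{s_0}>\frac{D(2a+1)}3-2d-1-\frac{a\al}2\ge\frac{13D}6-2d-1>0 .
\]
For $d=3$, the pairs $(s,a)=(1,4),(1,5),(1,6),(2,4),(2,5)$ give $R=\frac{19}4,\frac{23}4,\frac{23}4,14,15$, while $e_{s_0}\le18/5$.

\emph{Case 2: $a>0$ and $h=2D-1$.}
By parity, this occurs only in the minimum-degree class. Apply (b) from both bridges and put $c=a+D$. By \eqref{eq:Q}, we may take
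\[
\Lambda=\al\bigl(Q(c-1)-Q(c)+(c-1)^2\bigr)=(\al-1)c(c-1)+\text{constant}.
\]
At $c=D$, this expression equals $p(d)-2d^2-D=\ell_d-\ell_0$. Since $c\ge2D$, we get $\Lambda>\ell_d-\ell_0\ge\ell_{s'}-\ell_{s_0}$, which gives the assertion directly.

\emph{Case 3: $h\ge2D$.}
Put $c=a+D$, $c'=a+h-D$ and $\zeta=1/(2d-3)$. On the first and last $d$ positions of the gap use the weights in (a) or (b). For $c\le i\le c'$, we have $q_i\ge2$, and we put
\[
y_i=\zeta\bigl(i+\tfrac12\bigr)+i\,\varrho(q_i),\qquad\varrho(q)=\frac{\max\{0,1-(2q-1)\zeta\}}q .
\]
Both neighbours of such a position $i$ have weight at least $\zeta(i-1/2)$. So \eqref{eq:nb} gives the hypothesis of \eqref{eq:dual} at $i$. The only exception is $d=3$, $a=0$, $i=4$, where $2y_4+y_3=4$ suffices. By \eqref{eq:Q},
\begin{equation}\label{eq:link}
\ell(H)\ge\ell_{s_0}+\al\Bigl(Q(c')+c'^2-Q(c)-\sum_{i=c}^{c'}iy_i\Bigr).
\end{equation}

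We have $\varrho(q)>0$ only for $q\le d-2$. By \eqref{eq:q}, any $D$ consecutive positions contain at most two such cuts, and two of them have sizes with sum at least $d$. As $\varrho$ is convex and decreasing, the values $\varrho(q_i)$ on these positions add up to at most $\varrho(2)+\varrho(d-2)\le(d-2)\zeta$ if $d\ge4$. They vanish if $d=3$. Using $i(i+1/2)\le ib$ for $i<b$, we obtain, for $0\le k\le d$,
\begin{equation}\label{eq:window}
\sum_{i=b-k}^biy_i\le b^2-\zeta bJ(b,k),\qquad J(b,k)=(d-2-k)b+\frac{k^2+k-1}2,
\end{equation}
where for $d=3$ we increase $J(b,k)$ by $b$.

If $b\ge2D$, then $-\zeta\al J(b,d)\le\frac23(2b-D)\le2b-2D$. So for $k=d$ the bound \eqref{eq:window} is less than
\[
b^2+\frac{(b-d)^2+(b-1)^2}\al=\bigl(Q(b)+b^2\bigr)-\bigl(Q(b-D)+(b-D)^2\bigr).
\]
We may therefore lower $c'$ in \eqref{eq:link} in steps of $D$ until it equals $b=c+s$, and take
\[
\Lambda=\al\bigl(Q(b)-Q(c)\bigr)+\zeta\al bJ(b,s).
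\]
This is positive if $s=0$. Let $s\ge1$. Since $s+2-d\le2s/d$ and $\zeta\al\le2/3$, the derivative in $c$ is at least $sb(1-4\zeta\al/d)>0$. As in Case 1, we may assume $c=D+s_0$ and $s_0+s\le d$. We must show
\[
R:=s(c+b-1)+\zeta\al bJ(b,s)>e_{s_0}.
\]
If $s\le d-2$, then $\zeta\al b^2\ge c$ gives $R>c(d-1-s)\ge c(s_0-1)\ge e_{s_0}$.

If $s\ge d-1$, then $s_0\le1$ and $e_{s_0}\le0$. Also $b\le2d+1$, so $c+b-1\ge13b/9$. For $d\ge4$ we have $\zeta\al\le3/5$ and
\[
J(b,d)\ge\frac{d^2-7d-5}2\ge-\frac{17}2,\qquad J(b,d-1)\ge\frac{d^2-5d-3}2\ge-\frac72 .
\]
For $d=3$ we have $J(b,s)\ge-3/2$. In all cases $\zeta\al J(b,s)>-13s/9$, so $R>0$.
\end{proof}

\subsection{Balancing the two caps}

\begin{theorem}\label{thm:fixed}
For fixed $d\ge3$ and all sufficiently large $n$, the graph $G$ consists of $m-2$ copies of $L_d$ in a chain between two caps whose surpluses form the balanced pair.
\end{theorem}

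\begin{proof}
Apply Lemma~\ref{lem:loss} at both ends and use \eqref{eq:minloss}. It follows that $G$ is an $L_d$ chain between two caps, whose surpluses $s_1\le s_2$ minimize $\ell_{s_1}+\ell_{s_2}$ subject to $s_1+s_2\in\{r,r+D\}$. If the sum were $r+D$, both surpluses would exceed $r$, contrary to Lemma~\ref{lem:es}. So the sum is $r$, and the chain has $m-2$ copies.

Write $s_{1,2}=r/2\mp\kappa$ and $s_{1,2}^*=r/2\mp\kappa_0$, and suppose $\kappa>\kappa_0$. Then $s_i^*\ge1$. The cubic $p$ has $p''(r/2)=D+r$, so minimality gives
\begin{equation}\label{eq:bal}
(D+r)(\kappa^2-\kappa_0^2)+e_{s_1^*}+e_{s_2^*}\le e_{s_1}+e_{s_2}.
\end{equation}
In particular, by Lemma~\ref{lem:es},
\begin{equation}\label{eq:chi}
\kappa^2-\kappa_0^2\le\chi(s_1)+\chi(s_2).
\end{equation}

First let $s_2<d$, and put $k=D-s_2\ge2$. For $1\le s<d$ we have $\chi(s)<s/(D-s)$. In the regular class, $k\ge3$, $s_1\le k$, $s_1<D/2$ and $\kappa\ge\kappa_0+2$. So $\chi(s_1)+\chi(s_2)<2+2\kappa/3\le\kappa^2-\kappa_0^2$, contrary to \eqref{eq:chi}.

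In the minimum-degree class, $s_1\le k-1$. If $s_1\ge1$, then $\chi(s_1)\le(s_1-1)/(s_1+1)$, so always $\chi(s_1)\le(k-2)/k$. For $\kappa\ge3/2$ we get
\[
\chi(s_1)+\chi(s_2)<2+\frac{2\kappa-3}k\le\kappa+\frac12\le\kappa^2-\frac14 ,
\]
again contrary to \eqref{eq:chi}. So $\kappa=1$ and $\kappa_0=0$. If $d\ge6$, then
\[
\chi(s_1)+\chi(s_2)\le\chi\bigl(\tfrac d2-1\bigr)+\chi\bigl(\tfrac d2+1\bigr)=1-\frac{4d-1}{d^2+4d-2}+\frac{2d+1}{d^2-2}<1 .
\]
If $d\le5$, the pair is $(0,2)$ or $(1,3)$, and \eqref{eq:chi} leaves only $(d;s_1,s_2)=(4;1,3)$.

Now let $s_2=d$. In the minimum-degree class $s_1=0$, and $e_0+e_d\le(D+r)\al$. So \eqref{eq:bal} gives $\lfloor d^2/4\rfloor\le d-1$, that is, $d=3$. In the regular class $s_1=1$ and $d\ge5$. Here \eqref{eq:bal} gives $2D(\al^2/4-1)\le2d^2$, so $d=5$.

Three cases remain: $(4;1,3)$, $(3;0,3)$ and $(5;1,5)$. In these, \eqref{eq:bal} bounds $e_{s_1^*}+e_{s_2^*}$ by $1/7$, $0$ and $2$, respectively. The balanced pairs are $(2,2)$, $(1,2)$ and $(3,3)$.

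For $(d,s)=(4,2),(3,2),(5,3)$, the class has a cap in whose complement $S$ is an independent set of $s+1$ vertices of degree $s$. In the first two cases take $C_2$. In the third, join $S$ to four further vertices by an $8$-cycle and put a perfect matching on those four. The vector $\1_S/D$ in \eqref{eq:beta} gives $\beta\ge(s+1)/D$ at $t=0$. With $b=D+s$, it follows that
\[
e_s\ge\frac{\al b^2D}{dD-s-1}-b(b-1).
\]
The three values are $21/17$, $2$ and $36/13$. Each exceeds the corresponding bound, a contradiction.
\end{proof}

\section{The minimizers, their algebraic connectivity and their diameter}\label{sec:end}

We now combine the preceding sections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:large} covers all but finitely many degrees, and Theorem~\ref{thm:fixed} covers each remaining degree for large $n$. This gives an absolute $n_0$.

Suppose that one of the caps has a cut vertex $v$. Each component left by deleting $v$ has at least $d$ vertices. So the surplus is $d$, there are two components of order $d$, and $v$ has degree at least $2d-1$. The first conclusion is impossible in the minimum-degree class, and the last in the regular class.
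\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Increase $n_0$ so that $t\le t_0$, using \eqref{eq:t}. Let $G=\Ch(H_1,m-2,H_2)$ be $\mu$-minimal in the class $\delta\ge d$. Then
\begin{equation}\label{eq:total}
\phi_{H_1}+\phi_{H_2}+(m-2)\theta=\pi .
\end{equation}
By Lemma~\ref{lem:compare}, each $H_i$ has the largest phase among the caps of its surplus. The only cap of surplus zero is $C_0$, so Lemma~\ref{lem:opt} shows that $H_i$ is a spanning subgraph of $C_{s_i^*}$ with the same phase. Thus $G$ is a spanning subgraph of $G_{n,d}$, and $G_{n,d}$ is $\mu$-minimal by Lemma~\ref{lem:compare}.

Conversely, deleting edges cannot increase $\mu$. So every connected spanning subgraph of $G_{n,d}$ with $\delta\ge d$ is $\mu$-minimal. Since $\delta(G_{n,d})=d$, the classes $\delta=d$ and $\delta\ge d$ have the same minimizers.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:value}]
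We may assume $n\ge n_0$, so \eqref{eq:total} holds in both classes. The caps have surplus at most $D/2+1$, and each is $K_D$ or has a root of degree $d-1$. Lemma~\ref{lem:cap} gives $\e_{H_i}=O(d^{-2})$, and hence $\phi_{H_i}=f(s_i^*)+O(\theta^3/d^2)$. Replacing $f(s_1^*)+f(s_2^*)$ by $2f(r/2)$, and then $\nu$ by $D$, produces errors of the same order. Therefore
\[
(m-1)\theta+2\arctan\Bigl(\bigl(1+\tfrac rD\bigr)\tan\tfrac\theta2\Bigr)=\pi+O(\theta^3/d^2).
\]
The left side has derivative at least $m-1$, and $\theta\asymp1/m$. So $\theta=\theta_0(1+O(d^{-2}m^{-3}))$, and \eqref{eq:theta} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:diam}]
We recall the bound of Caccetta and Smyth \cite{CS}. A shortest path of length $3k-3+j$, where $k\ge2$ and $0\le j\le2$, contains $k$ vertices with disjoint closed neighbourhoods and $j$ vertices outside all of them. Thus $n\ge kD+j$, and the diameter is at most $3\lfloor n/D\rfloor-3+\min\{n\bmod D,\,2\}$.

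The root of $K_D$ has eccentricity one. A root of degree $d-1$ in a cap of surplus $1\le s<d$ has eccentricity two, since a vertex at distance three would require $2d+1$ vertices. The diameter of a minimizer is $3m-5$ plus the two eccentricities. This gives the stated values. They meet the bound except in the regular class with $r=D$, where the bound is $3m$.

In that case, take $K_D$ and delete a matching covering $d-1$ vertices. Match these vertices to a new $K_{d-1}$, and join that clique to a root. This regular cap has surplus $d$, and its root has eccentricity three. With a cap of surplus one at the other end, it gives a $d$-regular chain of order $n$ and diameter $3m$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGmin} M. Abdi and E. Ghorbani, Graphs of degree at least 3 with minimum algebraic connectivity, {\em SIAM J. Discrete Math.} 38 (2024).
\bibitem{AGdiam} M. Abdi and E. Ghorbani, Minimum algebraic connectivity and maximum diameter: Aldous--Fill and Guiduli--Mohar conjectures, {\em J. Combin. Theory Ser. B} 167 (2024); arXiv:2212.03571.
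\bibitem{AG1} M. Abdi and E. Ghorbani, Graphs with minimum algebraic connectivity I: Proofs of Aldous--Fill and Guiduli--Mohar conjectures, arXiv:2609.26699.
\bibitem{AG2} M. Abdi and E. Ghorbani, Graphs with minimum algebraic connectivity II: Regular graphs of even degree, arXiv:2609.26700.
\bibitem{BGI} C. Brand, B. Guiduli and W. Imrich, Characterization of trivalent graphs with minimal eigenvalue gap, {\em Croat. Chem. Acta} 80 (2007).
\bibitem{CS} L. Caccetta and W. F. Smyth, Graphs of maximum diameter, {\em Discrete Math.} 102 (1992).
\bibitem{F} M. Fiedler, Algebraic connectivity of graphs, {\em Czechoslovak Math. J.} 23 (1973), 298--305.
\bibitem{GT} B. Guiduli, {\em Spectral Extrema for Graphs}, Ph.D. thesis, University of Chicago, 1996.
\bibitem{G} B. Guiduli, The structure of trivalent graphs with minimal eigenvalue gap, {\em J. Algebraic Combin.} 6 (1997), 321--329.
\bibitem{N} V. Nikiforov, Spectral radius and maximum degree of connected graphs, arXiv:math/0602028.
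\bibitem{P} H. Pr\"ufer, Neue Herleitung der Sturm--Liouvilleschen Reihenentwicklung stetiger Funktionen, {\em Math. Ann.} 95 (1926).
\bibitem{Zhu} H. Zhu, The maximum relaxation time of a random walk on regular graphs, arXiv:2609.06818.
\end{thebibliography}

\end{document}
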